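\documentclass[10pt]{amsart}
\usepackage[margin=30mm]{geometry}
\usepackage{amssymb,amsmath,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{exmp}[thm]{Example}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\bD}{\mathbb D}
\newcommand{\g}{\mathfrak g}
\newcommand{\fu}{\mathfrak u}
\newcommand{\fsl}{\mathfrak{sl}}
\newcommand{\cO}{\mathcal O}
\newcommand{\cA}{\mathcal A}
\newcommand{\bM}{\mathbf M}
\newcommand{\bH}{\mathbf H}
\newcommand{\Sph}{\mathbf{Sph}}
\newcommand{\one}{\mathbf 1}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\SU}{SU}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
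\DeclareMathOperator{\Rep}{Rep}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\IC}{IC}
\DeclareMathOperator{\id}{id}

\begin{document}

\title[Hodge--Riemann Relations and Arthur Parameters]{Hodge--Riemann Relations for Traces of Hecke Categories and Arthur Parameters}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Coherent Springer theory places the representations of an affine Hecke algebra inside the trace of Frobenius on a Hecke category. We study unitarity for this larger category, in the sense of the Hodge--Riemann relations. For the spherical Hecke category we determine the unitary dual: it consists of the unramified Arthur parameters, each with an irreducible representation of its centralizer. In particular there are no complementary series, and positivity characterizes Arthur type.

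For the affine Hecke category we show that the Hodge--Riemann relations force a decomposition by Arthur parameters, with one $\SL_2$ coming from the determinant line bundle and the other from monodromy. We do not prove the converse in this case. Both results follow from a classification of polarizable modules on the stack of singularities of the stack of Langlands parameters, valid for any Weil group.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The purpose of this paper is to characterize Arthur parameters by a positivity condition on traces of Hecke categories. We first recall these traces and Arthur's parameters. The results are stated in Section~\ref{results}.

\subsection{Traces of Hecke categories}

Let $G$ be a complex reductive group, dual to a split group $G^\vee$ over a local field $F$ with residue field $\mathbb F_q$. Ben-Zvi, Chen, Helm and Nadler \cite{BCHN} identified the Iwahori--Hecke algebra of $G^\vee(F)$ with the endomorphisms of the coherent Springer sheaf on the stack of unipotent Langlands parameters
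\[
\mathbb L^u_q=\{(g,n)\in G\times\g : \Ad(g)n=qn\}/G .
\]
Their proof rests on the description of coherent sheaves on $\mathbb L^u_q$ as the trace of Frobenius on the affine Hecke category. Propp \cite{Pr} has since shown that the coherent Springer sheaf lies in degree zero, and Zhu \cite{Zh} has proved the tame categorical local Langlands correspondence.

A linear functional on the trace attaches a graded vector space $M(X)$ to each object $X$ of the Hecke category, together with rotation isomorphisms $M(X*Y)\simeq M(Y*X)$. We call such a rule a \emph{Frobenius trace}. The guiding example is the cohomology of a moduli space of shtukas with coefficients in $X$. There the rotations are partial Frobenius maps, and the value $M(\one)$ on the unit is a space of automorphic forms.

\subsection{Unitarity and Arthur parameters}

The space $M(\one)$ is a module for the Hecke algebra, and in the guiding example it carries the Petersson inner product. This positivity is too weak to single out the representations of arithmetic interest, since it allows complementary series. The representations which should occur are described by the following parameters of Arthur \cite{Ar}.

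\begin{defn}\label{arthur}
Let $\Gamma$ be a group with a nontrivial homomorphism $|\cdot|:\Gamma\to\R_{>0}$. An \emph{Arthur parameter} is a homomorphism $\psi:\Gamma\times\SL_2\times\SL_2\to G$, algebraic on the last two factors, such that $\psi(\Gamma)$ is relatively compact. We write $S_\psi$ for its centralizer and put
\[
\xi_\psi=d\psi(e,0),\qquad N_\psi=d\psi(0,e),\qquad \sigma_\psi(\gamma)=\psi(\gamma,t_\gamma,t_\gamma^{-1}),
\]
where $t_\gamma=\mathrm{diag}(|\gamma|^{1/2},|\gamma|^{-1/2})$. We call $\psi$ \emph{unipotent} if $\Gamma=\Z$ and $|1|=q$, and \emph{unramified} if moreover it is trivial on the second $\SL_2$.
\end{defn}

The other spaces $M(X)$ should carry positivity as well. The determinant line bundle gives them a Lefschetz operator and Verdier duality gives them a pairing. For projective spaces of shtukas, Grothendieck's standard conjectures predict Hodge--Riemann relations. We call a Frobenius trace \emph{polarized} if it satisfies these relations (Definitions~\ref{sph pol} and~\ref{aff pol}). The condition is local, and makes no reference to a curve or a global field.

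\subsection{Polarized traces}\label{results}

For the spherical Hecke category we obtain a complete classification.

\begin{thm}[Theorem~\ref{sph thm}]\label{intro sph}
A Frobenius trace on the spherical Hecke category admits a polarization if and only if it is a direct sum of traces
\[
V\longmapsto (V\otimes\rho)^{S_\psi},\qquad V\in\Rep(G),
\]
with $\psi$ an unramified Arthur parameter and $\rho$ an irreducible representation of $S_\psi$. The indecomposable polarizable traces are in bijection with the conjugacy classes of pairs $(\psi,\rho)$.

In particular, a Satake parameter occurs in $M(\one)$ for some polarized trace $M$ if and only if it is of Arthur type.
\end{thm}

For the affine Hecke category the place of $V$ is taken by Gaitsgory's central sheaf $Z_V$. This sheaf is not pure, and its monodromy accounts for the second $\SL_2$.

\begin{thm}[Theorem~\ref{aff thm}]\label{intro aff}
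Let $G$ be of adjoint type, and let $M$ be a polarized Frobenius trace on the affine Hecke category. For every pure $X$ there is a decomposition over unipotent Arthur parameters
\[
M(X*Z_V)\simeq\bigoplus_\psi\big(V\otimes U_\psi(X)\big)^{S_\psi},
\]
natural in $V$, with $U_\psi(X)$ a representation of $S_\psi\times\SL_2$. The partial Frobenius of $Z_V$, its Lefschetz operator and its monodromy act on $V$ by $\sigma_\psi(1)$, $\xi_\psi$ and $N_\psi$.
\end{thm}

For $X=\one$ this is the shape predicted by Kottwitz \cite{Ko} for the cohomology of Shimura varieties. Both theorems are deduced from one statement on the spectral side. For $\Gamma$ as in Definition~\ref{arthur}, let $\Sigma_\Gamma$ be the affine scheme of triples consisting of a homomorphism $\sigma:\Gamma\to G$ and elements $\xi,N\in\g$ with
\begin{equation}\label{Sigma}
[\xi,N]=0,\qquad \Ad\sigma(\gamma)\,\xi=|\gamma|\,\xi,\qquad \Ad\sigma(\gamma)\,N=|\gamma|^{-1}N .
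\end{equation}
For $\Gamma=\Z$, the quotient $\Sigma_\Z/G$ is the stack of singularities \cite{AG} of $\mathbb L^u_q$, with $g=\sigma(1)^{-1}$.

\begin{thm}[Theorem~\ref{main}]\label{intro main}
The polarizable bigraded modules on $\Sigma_\Gamma/G$ form a semisimple category. Its simple objects are indexed by the conjugacy classes of pairs $(\psi,\rho)$, with $\psi$ an Arthur parameter for $\Gamma$ and $\rho$ an irreducible representation of $S_\psi$.
\end{thm}

\subsubsection{Discussion}

One would like a bijection as in Theorem~\ref{intro sph} for the affine Hecke category, and we fall short of this. Theorem~\ref{intro aff} is a necessary condition only. We do not construct polarized traces at Iwahori level, and we do not show that such a trace is determined by a pair $(\psi,\rho)$. The standard conjectures serve only as motivation: they are not used, and no new case of them or of the Ramanujan conjecture is proved.

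The expectation that Arthur's $\SL_2$ is a Lefschetz $\SL_2$ goes back to \cite{Ar}; for shtukas see \cite{La}. Global results in this direction over function fields are the subject of \cite{GLR,UAR}. Sheared eigensheaves attached to local Arthur parameters are due to Bertoloni Meli and Koshikawa (see \cite[\S1.2.3]{BK}), and the modules appearing in Theorem~\ref{intro main} are modelled on them. The new point here is that positivity excludes all other modules. When the Lefschetz operators vanish, Theorem~\ref{intro sph} amounts to the description of unitary representations of the tensor category of a compact group, as in Popa--Vaes \cite{PV}.

\subsection{Methods}

Serre \cite{Se} observed that a similitude of a polarized cohomology which scales the Lefschetz operator is semisimple and pure. A partial Frobenius scales only one summand of the Lefschetz operator. Our main step, Proposition~\ref{key}, shows that such a summand extends to its own $\SL_2$, which commutes with the other summands and whose torus gives the absolute value of the partial Frobenius. This is close in spirit to the several-variable $\SL_2$-orbit theorem \cite{CKS}, but the proof is a short computation with an invariant cubic form.

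These $\SL_2$-actions are canonical, so a Tannakian argument in the style of Drinfeld and Lafforgue--Zhu \cite{LZ} turns them into homomorphisms to $G$. At Iwahori level we first pass from pure sheaves to central sheaves through the weight spectral sequence, following Saito \cite{Sa1} and Guill\'en--Navarro Aznar \cite{GN}.

\subsection{Assumptions and notation}

The group $G$ is connected reductive over $\C$, with Lie algebra $\g$ and maximal compact subgroup $G_c$. Representations of algebraic groups are algebraic, and $\Rep(G)$ denotes the finite-dimensional ones. The group $\Gamma$ is treated as a discrete group. The parameter $q$ may be any real number greater than $1$. We write $e,h,f$ for the standard basis of $\fsl_2$, and allow an $\fsl_2$-triple to be zero. The adjoint for a positive definite inner product is denoted by $\dagger$.

\section{Polarized Lefschetz modules}

This section contains the linear algebra. We fix a form of the Hodge--Riemann relations which needs no sign conventions, prove the main Proposition~\ref{key}, and show that polarizations pass to cohomology.

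\subsection{Polarizations}

\begin{defn}\label{lef}
A \emph{Lefschetz module} is a finite-dimensional bigraded complex vector space $E=\bigoplus E^{a,b}$ with commuting operators $L$ and $N$, of bidegrees $(2,0)$ and $(0,2)$, such that $L^a:E^{-a,*}\to E^{a,*}$ and $N^b:E^{*,-b}\to E^{*,b}$ are isomorphisms for all $a,b\ge0$. Equivalently, $E$ is a representation of $\SL_2\times\SL_2$. We write $(L,H,L^-)$ and $(N,H',N^-)$ for the two triples, and $w$ for the action of $\left(\begin{smallmatrix}0&1\\-1&0\end{smallmatrix}\right)$ in both factors.

A \emph{polarization} is a sesquilinear form $Q$ on $E$ such that:
\begin{enumerate}
\item $E^{a,b}$ pairs nontrivially only with $E^{-a,-b}$;
\item each of $L$ and $N$ is self-adjoint or skew-adjoint for $Q$;
\item on each $E^{a,b}$, the form $Q(x,wy)$ is a nonzero multiple of a positive definite Hermitian form.
\end{enumerate}
\end{defn}

When $N=0$ and $L$ is self-adjoint, (3) says that the forms $Q(x,L^ay)$ on the primitive subspaces are definite, with signs alternating in steps of two. These are the usual Hodge--Riemann relations.

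\begin{lemma}\label{metric}
Let $(E,Q)$ be polarized.
\begin{enumerate}
\item There is an inner product on $E$ for which the $E^{a,b}$ are orthogonal, $L^\dagger=L^-$, $N^\dagger=N^-$, and $Q(x,y)=c_{a,b}\,(x,wy)$ for $x\in E^{a,b}$, with nonzero constants $c_{a,b}$.
\item An operator of bidegree $(0,0)$ which commutes with $L$ and $N$ commutes with $\SL_2\times\SL_2$. If it also preserves $Q$, it is unitary.
\end{enumerate}
\end{lemma}

\begin{proof}
Multiplying $Q(x,y)$ by $(-1)^{\lfloor a/2\rfloor}$ or $(-1)^{\lfloor b/2\rfloor}$ for $x\in E^{a,b}$ as needed, we may assume that $L$ and $N$ are skew-adjoint. Put $B(x,y)=Q(x,w^{-1}y)$. Since $wLw^{-1}=-L^-$, we have $B(Lx,y)=B(x,L^-y)$, and likewise for $N$. On $E^{a,b}$ the form $B$ is $u_{a,b}$ times an inner product, with $|u_{a,b}|=1$. If $L\neq0$ on $E^{a,b}$, choose an eigenvector $x\in E^{a,b}$ of $L^-L$ with positive eigenvalue. Then $B(Lx,Lx)=B(x,L^-Lx)$ shows that $u_{a+2,b}=u_{a,b}$. The same holds for $N$. Hence the forms $u_{a,b}^{-1}B$ give the inner product in (1).

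For (2), the operator is a highest weight vector of weight zero in $\End(E)$, so it is invariant. In particular it commutes with $w$, and the last claim follows from (1).
\end{proof}

We always give a polarized module such an inner product.

\subsection{Partial Frobenius operators}

\begin{prop}\label{key}
Let $(E,Q)$ be polarized. Suppose that $L=A+B$ and $N=A'+B'$ for four commuting operators, where $A,B$ have bidegree $(2,0)$ and $A',B'$ have bidegree $(0,2)$. Let $g$ be an automorphism of bidegree $(0,0)$ which preserves $Q$, commutes with $B$ and $B'$, and satisfies
\[
gAg^{-1}=qA,\qquad gA'g^{-1}=q^{-1}A'.
\]
Put $K=[A,L^-]$ and $K'=[A',N^-]$.
\begin{enumerate}
\item $(A,K,A^\dagger)$ and $(A',K',A'^\dagger)$ are commuting $\fsl_2$-triples, and
\[
A^\dagger=-\tfrac12[K,L^-],\qquad A'^\dagger=-\tfrac12[K',N^-].
\]
\item $K-K'$ acts by $2\log_q|\alpha|$ on the generalized $\alpha$-eigenspace of $g$. The operators $t^{K-K'}$, $t>0$, preserve $Q$.
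\end{enumerate}
\end{prop}

\begin{proof}
Let $\fu=\{X\in\End(E): X^\dagger=-wXw^{-1}\}$. This is a real Lie algebra containing $L,L^-,N,N^-$. We give $\End(E)$ the real inner product $\langle X,Y\rangle=\mathrm{Re}\tr(XY^\dagger)$.

Write $g=g_eg_hg_u$ as a product of commuting elliptic, hyperbolic and unipotent elements. That $g$ preserves $Q$ means that it is fixed by the automorphism $x\mapsto w^{-1}(x^\dagger)^{-1}w$ of $\GL(E)$. This automorphism preserves the three types of element, so it fixes $g_h$. Thus $D=2\log_qg_h$ lies in $\fu$, and it has real eigenvalues. Since $A,A',B,B'$ are eigenvectors of $\Ad g$ with positive eigenvalues,
\[
[D,A]=2A,\qquad [D,A']=-2A',\qquad [D,B]=[D,B']=0.
\]
In particular $A=\frac12[D,L]$ and $A'=-\frac12[D,N]$ lie in $\fu$, and so do $K$ and $K'$.

\emph{Step 1: decomposing $D$.} The operator $A$ is a highest weight vector of weight $(2,0)$, so it commutes with $N^-$. Likewise $A'$ commutes with $L^-$. Hence every Lie word in $A,L^-$ commutes with every Lie word in $A',N^-$. The Jacobi identity gives
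\[
[K,L]=2A,\qquad [K,N]=0,\qquad [K',L]=0,\qquad [K',N]=2A'.
\]
Therefore $Z=D-K+K'$ commutes with $L$ and $N$, and so with $\SL_2\times\SL_2$. As $Z\in\fu$, we get $Z^\dagger=-Z$. On the other hand $K$ and $K'$ are zero weight vectors in adjoint representations, so $w$ acts on them by $-1$ and they are self-adjoint. The relation $[D,A]=2A$ becomes
\begin{equation}\label{KZ}
[K,A]+[Z,A]=2A .
\end{equation}

\emph{Step 2: a cubic form.} Let $P\subset\fu$ be the space of highest weight vectors of weight $(2,0)$. Each $X\in P$ determines an $\SL_2(\R)$-equivariant map $j_X:\fsl_2(\R)\to\fu$, with
\[
j_X(e)=X,\qquad j_X(h)=[X,L^-],\qquad j_X(f)=-wXw^{-1}=X^\dagger .
\]
Every invariant trilinear form on $\fsl_2(\R)$ is a multiple of the determinant. So for $X,Y,W\in P$ we can write
\[
\mathrm{Re}\tr\big([j_X(x),j_Y(y)]\,j_W(z)\big)=m(X,Y,W)\det(x,y,z),\qquad \det(h,e,f)=1 .
\]
Both $\tr([\cdot,\cdot]\,\cdot)$ and $\det$ are alternating, so the trilinear form $m$ is symmetric. The operator $\ad Z$ preserves $P$ and satisfies $[Z,j_X(x)]=j_{[Z,X]}(x)$. By invariance of the trace, $m$ is $\ad Z$-invariant. Applying this to $(A,A,A)$ and using symmetry gives
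\[
\big\langle[K,A],[Z,A]\big\rangle=m(A,A,[Z,A])=0 .
\]
Also $\langle A,[Z,A]\rangle=0$, because $Z$ is skew-adjoint. Pairing \eqref{KZ} with $[Z,A]$ now gives $[Z,A]=0$. The same argument with the two copies of $\SL_2$ exchanged gives $[Z,A']=0$.

\emph{Step 3: conclusion.} It follows that the skew-adjoint operator $Z$ commutes with the self-adjoint operator $K-K'$. Their sum $D$ has real eigenvalues, so $Z=0$. This proves (2).

By \eqref{KZ} we have $[K,A]=2A$, and hence $[K,B]=0$. Taking adjoints, $[K,A^\dagger]=-2A^\dagger$ and $[K,B^\dagger]=0$. Since $L^-=A^\dagger+B^\dagger$, this gives the formula for $A^\dagger$. In
\[
K=[A,A^\dagger]+[A,B^\dagger]
\]
the two terms on the right have $\ad K$-weights $0$ and $2$, so $K=[A,A^\dagger]$. The second triple is treated in the same way, and the two commute by Step 1.
\end{proof}

\subsection{Passing to cohomology}

The next result is due to Deligne, Saito \cite{Sa1} and Guill\'en--Navarro Aznar \cite{GN}. We include a proof adapted to Definition~\ref{lef}.

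\begin{prop}\label{harmonic}
Let $(E,Q)$ be polarized. Let $d$ be an operator of bidegree $(1,1)$ commuting with $L$ and $N$, with $d^2=0$ and $Q(dx,y)=\pm Q(x,dy)$ for a sign depending on the bidegree. Then $\ker d/\operatorname{im}d$ is a Lefschetz module, polarized by the induced form.
\end{prop}

\begin{proof}
The operator $d$ is a highest weight vector of weight $(1,1)$. The representation it generates is spanned by $d$, $d_1=[L^-,d]$, $d_2=[N^-,d]$ and $d_{12}=[L^-,d_2]$. Applying $\ad L^-\ad N^-$ to $d^2=0$ gives
\begin{equation}\label{clifford}
dd_{12}+d_{12}d+d_1d_2+d_2d_1=0 .
\end{equation}
Since $wdw^{-1}=\pm d_{12}$, Lemma~\ref{metric} gives $d^\dagger=t_{a,b}\,d_{12}$ on $E^{a,b}$, with $t_{a,b}\ne0$.

We claim that $t_{a,b}$ can be taken to depend only on the parities of $a$ and $b$. Both $d^\dagger$ and $d_{12}$ commute with $L^-$. Suppose $d_{12}\neq0$ on $E^{a,b}$. If $a\ge2$, then $L^-$ is injective on $E^{a-1,b-1}$, so $d_{12}\ne0$ on $E^{a-2,b}$ and $t_{a,b}=t_{a-2,b}$. If $a\le-1$, then $L^-$ maps $E^{a+2,b}$ onto $E^{a,b}$, so $d_{12}\ne0$ on $E^{a+2,b}$ and $t_{a,b}=t_{a+2,b}$. The same applies to $b$, which proves the claim.

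Let $x$ be a homogeneous element of $\mathcal K=\ker d\cap\ker d^\dagger=\ker d\cap\ker d_{12}$. Let $t$ be the constant for the parity class obtained from that of $x$ by changing both parities. On this class we have $d_1^\dagger=[d^\dagger,L]=-td_2$ and $d_2^\dagger=-td_1$. By \eqref{clifford},
\[
(d_1^\dagger d_1+d_2^\dagger d_2)x=t(dd_{12}+d_{12}d)x=0,
\]
so $d_1x=d_2x=0$. Thus $\mathcal K$ is the common kernel of $d,d_1,d_2,d_{12}$, and is therefore a subrepresentation of $E$. It is polarized by $Q$ and maps isomorphically onto the cohomology.
\end{proof}

\section{Polarizable modules on the stack of singularities}

In this section we prove Theorem~\ref{intro main}. We allow an auxiliary Lefschetz operator, which is needed in Section~\ref{affine}.

\subsection{Modules and leg operators}\label{legs}

A linear functor $M$ from $\Rep(G)$ to vector spaces has the form $M(V)=(V\otimes\bM)^G$, where $\bM=\bigoplus V^*\otimes M(V)$ and the sum is over irreducible representations.

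A \emph{leg operator} is a family of endomorphisms of the spaces $M(V'\otimes V)$, natural in $V'$ and $V$. Equivalently, it is a family of equivariant endomorphisms $a_V$ of $V\otimes\bM$, natural in $V$. Taking matrix coefficients, it is also an equivariant linear map $\cO(G)\to\End(\bM)$. We write $a_i$ for its action through the $i$th factor of $M(V_1\otimes\cdots\otimes V_r)$. We use the following dictionary, which is read off from matrix coefficients.
\begin{itemize}
\item We have $a_{V\otimes W}=a_Va_W$ and $a_{\C}=\id$ exactly when $\cO(G)\to\End(\bM)$ is an algebra map. We then call $a$ \emph{multiplicative}.
\item We have $a_{V\otimes W}=a_V+a_W$ exactly when this map is a derivation at the identity, that is, an element of $\g\otimes\End(\bM)$. We then call $a$ \emph{additive}.
\item We have $a_ib_j=b_ja_i$ for all $i\ne j$ exactly when the matrix coefficients of $a$ and $b$ commute. We then say that $a$ and $b$ \emph{commute across legs}.
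\end{itemize}
So a collection of multiplicative and additive leg operators, all commuting across legs, is an equivariant action of the coordinate ring of a product of copies of $G$ and $\g$. An identity among the operators $a_V$ holds for all $V$ exactly when the corresponding equations annihilate $\bM$.

We bigrade $\cO(\Sigma_\Gamma)$ by placing the coordinates of $\sigma$, $\xi$ and $N$ in bidegrees $(0,0)$, $(2,0)$ and $(0,2)$.

\begin{defn}\label{polarizable}
A \emph{module on $\Sigma_\Gamma/G$} is a bigraded equivariant $\cO(\Sigma_\Gamma)$-module $\bM$ with every $M(V)$ finite-dimensional. Let $L_0$ be an endomorphism of $\bM$ of bidegree $(2,0)$. The pair $(\bM,L_0)$ is \emph{polarizable} if for all $V_1,\dots,V_r$ the space $M(V_1\otimes\cdots\otimes V_r)$, with
\[
L=L_0+\xi_1+\dots+\xi_r,\qquad N=N_1+\dots+N_r,
\]
is a Lefschetz module with a polarization preserved by every $\sigma_i(\gamma)$. We call $\bM$ polarizable if $(\bM,0)$ is.
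\end{defn}

\begin{defn}
Let $\psi$ be an Arthur parameter and $U$ a representation of $S_\psi\times\SL_2$. We define $\bM_{\psi,U}$ by
\[
M_{\psi,U}(V)=(V\otimes U)^{S_\psi}.
\]
The leg operators are $\sigma_\psi$, $\xi_\psi$ and $N_\psi$, and $L_0$ is the action of $e$ on $U$. The first degree is the sum of the weights of $d\psi(h,0)$ on $V$ and of $h$ on $U$. The second degree is the weight of $d\psi(0,h)$ on $V$.
\end{defn}

\subsection{The classification}

\begin{thm}\label{main}
A pair $(\bM,L_0)$ as in Definition~\ref{polarizable} is polarizable if and only if
\[
(\bM,L_0)\simeq\bigoplus_\psi\bM_{\psi,U_\psi},
\]
where $\psi$ runs over conjugacy classes of Arthur parameters. The morphisms of bidegree $(0,0)$ between two such pairs are given by families of $S_\psi\times\SL_2$-maps $U_\psi\to U'_\psi$.
\end{thm}

We have $L_0=0$ exactly when $\SL_2$ acts trivially on each $U_\psi$. Since $S_\psi$ is reductive, Theorem~\ref{intro main} follows.

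\begin{proof}
We first check that such sums are polarizable. Give each $V_i$ an inner product invariant under the relatively compact group $\psi(\Gamma\times\SU_2\times\SU_2)$, and give $U_\psi$ an $\SU_2$-invariant one. Restrict the product of these to the $S_\psi$-invariants, take the orthogonal sum over $\psi$, and put $Q(x,y)=(x,wy)$. This is a polarization. The operator $\sigma_i(\gamma)$ is the product of a unitary operator commuting with $w$ and a self-adjoint operator inverted by $w$. Both preserve $Q$.

Now let $(\bM,L_0)$ be polarizable.

\emph{Step 1: two triples on each leg.} Choose $\gamma_0$ with $|\gamma_0|>1$. On $E=M(V_1\otimes\cdots\otimes V_r)$ apply Proposition~\ref{key} with $q=|\gamma_0|$, $g=\sigma_i(\gamma_0)$, $A=\xi_i$ and $A'=N_i$. We obtain commuting triples $(\xi_i,K_i,\xi_i^\dagger)$ and $(N_i,K_i',N_i^\dagger)$, where
\begin{equation}\label{formulas}
K_i=[\xi_i,L^-],\quad \xi_i^\dagger=-\tfrac12[K_i,L^-],\qquad K_i'=[N_i,N^-],\quad N_i^\dagger=-\tfrac12[K'_i,N^-].
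\end{equation}
These formulas do not involve $Q$. Morphisms in $\Rep(G)$ commute with $L$, $N$ and the bigrading, hence with $L^-$ and $N^-$. So \eqref{formulas} defines leg operators. They are additive, because the formulas are linear in $\xi_i$ and $N_i$.

\emph{Step 2: commutation across legs.} Let $x$ be one of $L_0$, $\xi_j$, $N_j$ with $j\ne i$. The operator $K_i-K'_i$ is a polynomial in $\sigma_i(\gamma_0)$, so it commutes with $x$. If $x$ has bidegree $(2,0)$, it commutes with $N_i$ and $N^-$, hence with $K'_i$. If it has bidegree $(0,2)$, it commutes likewise with $K_i$. In both cases $x$ commutes with $K_i$ and $K'_i$. It also commutes with $\xi_i$ and $N_i$, and so with both triples on leg $i$. Taking adjoints, the same holds for $x^\dagger$.

Thus the triples on different legs commute. Moreover
\begin{equation}\label{aux}
\Big(L_0,\ H-\sum K_i,\ L^--\sum\xi_i^\dagger\Big)
\end{equation}
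is a triple commuting with all of them, and $H'=\sum K'_i$.

Put $k_i(\gamma)=\sigma_i(\gamma)\,|\gamma|^{-(K_i-K'_i)/2}$. This operator preserves $Q$ and the bigrading. By \eqref{Sigma} it commutes with $L_0$ and with all $\xi_j$ and $N_j$, including $j=i$. By Lemma~\ref{metric}(2) it is unitary and commutes with $L^-$ and $N^-$, and so by \eqref{formulas} with all the triples. It follows that $k_i$ is a representation of $\Gamma$, and that the $k(\gamma)$ are multiplicative leg operators commuting across legs.

Let $\cA$ be the affine scheme of commuting pairs of homomorphisms $\Gamma\to G$ and $\fsl_2\oplus\fsl_2\to\g$. By Section~\ref{legs} we have made $\bM$ into an equivariant $\cO(\cA)$-module, with a commuting action of $\SL_2$ given by \eqref{aux}.

\emph{Step 3: the support.} Fix a faithful representation $V$, and let $\Lambda=\C[\Gamma]\otimes U(\fsl_2\oplus\fsl_2)$. The $\Lambda$-module $V\otimes\bM$ is a direct sum of copies of the finite-dimensional modules $M(V'\otimes V)$. Each of these is semisimple, since the image of $\Lambda$ is closed under adjoints. So for $m\in\bM$ there is a two-sided ideal $J\subset\Lambda$ which kills $V\otimes m$, with $\Lambda/J$ finite-dimensional and semisimple. Then $m$ is killed by the ideal of the closed subscheme $\cA_J\subset\cA$ on which $\Lambda\to\End(V)$ kills $J$.

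We claim that $\cA_J$ is a finite disjoint union of reduced $G$-orbits; the argument is that of Richardson \cite{Ri}. The scheme $\cA_J$ is closed in the scheme of algebra maps $\Lambda/J\to\End(V)$, so it has finite type. A tangent vector at a point $\psi$ is a derivation of $\Lambda/J$ with values in $\End(V)$. By semisimplicity it is the commutator with some $x\in\End(V)$. Write $x=x_0+x_1$ with $x_0\in\g$ and $x_1$ in a $G$-stable complement. Tangency to $\cA$ means that $x-\Ad\psi(\gamma)x$ and $[x,d\psi(y)]$ lie in $\g$ for all $\gamma$ and $y$. Hence $x_1$ commutes with $\psi$, and the vector is tangent to the orbit of $\psi$. So $\cA_J$ is smooth and each orbit is open, which proves the claim.

Therefore $\bM$ is a direct sum of equivariant modules on reduced closed orbits $G/S_\psi$. If $U_\psi$ is the fiber at $\psi$, then $M(V)=\bigoplus_\psi(V\otimes U_\psi)^{S_\psi}$. By Step 2, the leg operators, $L_0$ and the bigrading are those of $\bigoplus\bM_{\psi,U_\psi}$.

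If $U_\psi\ne0$, then $V$, as a $\Lambda$-module through $\psi$, is a quotient of $V\otimes\bM$. It is therefore a sum of modules on which $\Gamma$ acts unitarily. Hence $\psi(\Gamma)$ is relatively compact.

\emph{Step 4: morphisms.} A morphism of polarizable pairs commutes with $L^-$ and $N^-$. By \eqref{formulas} it is $\cO(\cA)$-linear and commutes with \eqref{aux}. On $\bM_{\psi,U}$ the operators \eqref{formulas} are the ones given by $d\psi$. The description of morphisms follows.
\end{proof}

\section{The spherical Hecke category}

We now prove Theorem~\ref{intro sph}, and show by an example that purity, duality and hard Lefschetz cannot replace positivity.

\subsection{Frobenius traces}

Let $\Sph$ be the following graded monoidal category. Its objects are the representations $V\in\Rep(G)$, equipped with $G_c$-invariant inner products. A morphism $V\to V'$ of degree $2n$ is an equivariant map $\varphi:\g\to\Hom(V,V')$ which is a homogeneous polynomial of degree $n$. The action of $\g$ on $V$ is a morphism $\xi_V$ of degree $2$. The adjoint of $\varphi$ is $\varphi^*(x)=\varphi(x^\dagger)^\dagger$, where $\dagger$ is antilinear on $\g$ and is $-1$ on the Lie algebra of $G_c$.

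By the derived Satake theorem \cite{Gi,BF}, once $\g$ is identified with $\g^*$, these morphism spaces are the Ext groups between equivariant perverse sheaves on the affine Grassmannian of $G^\vee$. For semisimple $G$, the morphism $\xi_V$ is the Chern class of the determinant line bundle. We use only the algebraic description.

\begin{defn}\label{sph pol}
A \emph{Frobenius trace} on $\Sph$ is a graded linear functor $M$ to finite-dimensional graded vector spaces, with isomorphisms $r_{V,W}:M(V\otimes W)\to M(W\otimes V)$ of degree zero such that
\begin{equation}\label{cocycle}
r_{V,\one}=\id,\qquad r_{U,V\otimes W}=r_{W\otimes U,V}\circ r_{U\otimes V,W},
\end{equation}
and $r\circ M(\varphi\otimes\chi)=q^nM(\chi\otimes\varphi)\circ r$ whenever $\chi$ has degree $2n$.

A \emph{polarization} of $M$ is a family of Hermitian forms $Q_V$ on the spaces $M(V)$ such that $M(\varphi^*)$ is adjoint to $M(\varphi)$, each $r_{V,W}$ is an isometry, and $M(V)$ is a Lefschetz module polarized by $Q_V$. Here $L=M(\xi_V)$, while $N$ and the second grading are zero.
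\end{defn}

\begin{lemma}\label{sph modules}
Frobenius traces on $\Sph$ are equivalent to modules on $\Sigma_\Z/G$ concentrated in second degree zero.
\end{lemma}

\begin{proof}
A graded functor on $\Sph$ is the same as a graded equivariant $\cO(\g)$-module. Let $c$ denote the symmetry of $\Rep(G)$, and define a leg operator by $\sigma_W=M(c)\circ r_{V,W}$. Then \eqref{cocycle} says that $\sigma$ is multiplicative. Since $\cO(G)$ is commutative, $\sigma$ commutes with itself across legs. The remaining condition on $r$, for $\varphi=\xi_V$ and for $\chi=\xi_W$, says that $\sigma$ and $\xi$ commute across legs and that $\sigma_W\xi_W=q\,\xi_W\sigma_W$. Conversely, these two relations imply the condition for all $\varphi$ and $\chi$, because $\chi$ is equivariant and homogeneous.
\end{proof}

In particular the spherical Hecke algebra $\cO(G)^G$ acts on $M(\one)$ through functions of $\sigma$.

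\subsection{The unitary dual}

\begin{thm}\label{sph thm}
A Frobenius trace on $\Sph$ admits a polarization if and only if it is a direct sum of traces $M_{\psi,\rho}$, with $\psi$ unramified and $\rho$ an irreducible representation of $S_\psi$. The $M_{\psi,\rho}$ are indecomposable, and are isomorphic only for conjugate pairs. A semisimple class $s$ occurs in $M(\one)$ for some polarized $M$ if and only if $s$ is the class of some $\sigma_\psi(1)$ with $\psi$ unramified.
\end{thm}

\begin{proof}
If $M$ is polarized, then each $\sigma_i$ is a composite of rotations and symmetries, so it is an isometry. Thus the module of Lemma~\ref{sph modules} is polarizable, and Theorem~\ref{main} applies. The parameters which occur are unramified because $N=0$. The same theorem gives the second assertion.

For the converse, conjugate $\psi$ so that $\psi(\Z\times\SU_2)\subset G_c$, and choose an inner product on $\rho$. Let $u\in G_c$ be the image of $\left(\begin{smallmatrix}0&i\\ i&0\end{smallmatrix}\right)$. For $x\in M_{\psi,\rho}(V)$ of degree $a$, put
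\[
Q_V(x,y)=\epsilon_a\,(x,uy),
\]
where $\epsilon_a=1$ for $a$ even and $\epsilon_a=i$ for $a$ odd. This form is Hermitian, since $u$ is unitary and $u^2=(-1)^a$.

We have $\Ad(u)\xi_\psi=\xi_\psi^\dagger$, so
\[
\varphi(\xi_\psi)^\dagger u=\varphi^*(\xi_\psi^\dagger)\,u=u\,\varphi^*(\xi_\psi).
\]
Hence $M(\varphi^*)$ is adjoint to $M(\varphi)$. With $s=\sigma_\psi(1)$ we have $s^\dagger us=u$, so the rotations are isometries. Finally, $uw$ lies in the diagonal torus of $\SL_2$, and acts in degree $a$ by a scalar which depends only on $a$. So $Q_V$ is a polarization, and this remains true for orthogonal sums over different pairs $(\psi,\rho)$.

The space $M_{\psi,\rho}(\one)=\rho^{S_\psi}$ is nonzero exactly when $\rho$ is trivial, and $\cO(G)^G$ then acts by evaluation at $\sigma_\psi(1)$. This gives the last assertion.
\end{proof}

\begin{exmp}[Complementary series]
Let $G=\SL_2$, with diagonal torus $T$ and Weyl element $n\in\SU_2$. Let $s=\mathrm{diag}(t,t^{-1})$ with $1<t<q^{1/2}$. Put $M(V)=V^T$ in degree zero, with $\sigma=s$ and $\xi=0$. Then $M(\one)$ is the spherical line of a complementary series representation of $\mathrm{PGL}_2(F)$.

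The total Frobenius $r_{\one,V}$ is the identity, so each $M(V)$ is pure, and hard Lefschetz holds trivially. The forms $Q_V(x,y)=(x,ny)$ satisfy every condition of Definition~\ref{sph pol} except definiteness. On $M(\C^2\otimes\C^2)$ the partial Frobenius has eigenvalues $t^{\pm1}$, and the form has signature $(1,1)$.
\end{exmp}

\section{The affine Hecke category}\label{affine}

In this section $G$ is of adjoint type, so that $G^\vee$ is simply connected. We use the Hodge-theoretic form of the mixed affine Hecke category, since positivity requires real coefficients. The parameter $q$ enters through the Tate twist.

\subsection{Background}

Consider the bounded derived category of Iwahori-equivariant real mixed Hodge modules on the complex affine flag variety of $G^\vee$. Let $\bH$ be the full triangulated subcategory generated by the Tate twists of the intersection complexes $\IC_x$ of Schubert varieties. It is monoidal under convolution, with unit $\one$, and Verdier duality satisfies $\bD(X*Y)\simeq\bD X*\bD Y$. By a \emph{pure} object we mean a pure Hodge module in $\bH$. A polarization of a pure $X$ of weight $n$ is in particular an isomorphism $S:X\to\bD X(-n)$.

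Cup product with the Chern class of the determinant line bundle gives a natural transformation $\xi_X:X\to X[2](1)$. This line bundle comes from a central extension of the loop group, so
\begin{equation}\label{derivation}
\xi_{X*Y}=\xi_X*\id+\id*\,\xi_Y .
\end{equation}
A real weight $\lambda$ of the maximal torus of $G^\vee$ gives a morphism $\one\to\one[2](1)$, and we put $\lambda_X=\id_X*\,\lambda$. This too is cup product with a Chern class.

We also use the central sheaves of Gaitsgory \cite{Ga}; see \cite{AR} for a full account. Their construction uses only nearby cycles and the standard operations, so it applies to mixed Hodge modules \cite{Sa2}. We normalize Satake sheaves to have weight zero, and work with representations of the split real form of $G$. The facts we need are as follows.

\begin{enumerate}
\item[(Z1)] There is a monoidal functor $V\mapsto Z_V$, with isomorphisms $\beta_{V,X}:Z_V*X\to X*Z_V$ which are natural and multiplicative in both $V$ and $X$. The map $\beta_{V,Z_W}$ is the image of the symmetry of $\Rep(G)$.
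\item[(Z2)] The logarithm of monodromy $N_V:Z_V\to Z_V(-1)$ is natural, is additive for tensor products, and commutes with $\beta$.
\item[(Z3)] Let $X$ be pure of weight $n$, and choose polarizations of $X$ and of the Satake sheaves of $V_1,\dots,V_r$. Then $Y=X*Z_{V_1}*\cdots*Z_{V_r}$ is the nearby cycle module of a polarized pure Hodge module, with monodromy logarithm $N=\sum N_{V_i}$. The resulting isomorphism $S:Y\to\bD Y(-n)$ is the convolution of those of the factors, and the maps $\beta$ respect it. These compatibilities hold because nearby cycles commute with duality, external products and proper direct images.
\end{enumerate}

By the definition of a polarized Hodge module \cite{Sa1}, (Z3) has the following consequence.

\begin{enumerate}
\item[(Z4)] The weight filtration of $Y$ is the monodromy filtration of $N$ centered at $n$. The operator $N$ is skew for $S$, and $S\circ N^j$ polarizes the primitive part of $\gr^W_{n+j}Y$. Equivalently, if $w_N$ is the Weyl element of the resulting $\SL_2$-action on $\gr^WY$, then $S\circ w_N$ is up to sign a polarization of each $\gr^W_jY$.
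\end{enumerate}

\begin{rmk}
The sheaf $Z_V$ does lie in $\bH$; compare \cite{GH}. Its class is central in the affine Hecke algebra with scalars extended to the Grothendieck ring of Hodge structures, and its image on the affine Grassmannian is the Satake class of $V$. These two properties characterize Bernstein's central element, whose coefficients are Tate. As $Z_V$ lies in the heart, all its composition factors are Tate twists of the $\IC_x$.
\end{rmk}

\subsection{Polarized traces}

\begin{defn}\label{aff pol}
A \emph{Frobenius trace} on $\bH$ consists of the following data:
\begin{enumerate}
\item an $\R$-linear cohomological functor $M=\bigoplus_aM^a$ to finite-dimensional graded complex vector spaces, with a natural identification $M(X(1))=M(X)$;
\item natural isomorphisms $r_{X,Y}:M(X*Y)\to M(Y*X)$, compatible with shifts, which satisfy \eqref{cocycle} and
\[
r_{X(1),Y}=r_{X,Y},\qquad r_{X,Y(1)}=q^{-1}r_{X,Y}.
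\]
\end{enumerate}
A \emph{duality} on $M$ is a family of perfect sesquilinear pairings $\langle\ ,\ \rangle:M^a(X)\times M^{-a}(\bD X)\to\C$ which are natural in $X$, compatible with twists, compatible with shifts up to the usual signs, and preserved by the $r_{X,Y}$. An isomorphism $S:X\to\bD X(-n)$ then gives a form $Q_S(x,y)=\langle x,M(S)y\rangle$ on $M(X)$.

We say that $M$ is \emph{polarized} if it has a duality, and there is a weight $\lambda$, such that for every pure $X$ with polarization $S$, the space $M(X)$ is a Lefschetz module polarized by $Q_S$. Here $L=M(\xi_X+\lambda_X)$, while $N$ and the second grading are zero.
\end{defn}

The \emph{total Frobenius} $\Phi=r_{\one,Y}$ is a natural automorphism of $M(Y)$. It commutes with rotations, because it equals $r_{Y,X}r_{X,Y}$ on $M(X*Y)$. The rule for Tate twists gives
\begin{equation}\label{Phi}
\Phi L=qL\Phi,\qquad \Phi N=q^{-1}N\Phi,\qquad Q_S(\Phi x,\Phi y)=q^nQ_S(x,y).
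\end{equation}

\begin{prop}\label{nearby}
Let $M$ be polarized, and let $Y$ and $S$ be as in \textup{(Z3)}. Let $M^{a,b}(Y)\subset M^a(Y)$ be the sum of the generalized eigenspaces of $\Phi$ with eigenvalues of absolute value $q^{(n+a-b)/2}$. Then $M(Y)=\bigoplus M^{a,b}(Y)$ is a Lefschetz module for $L$ and $N$, polarized by $Q_S$.
\end{prop}

\begin{proof}
Suppose first that $X'$ is pure of weight $n'$. By \eqref{Phi}, the operator acting as $q^{-(n'+a)/2}\Phi$ on $M^a(X')$ commutes with $L$ and preserves the form. It is unitary by Lemma~\ref{metric}(2). So the eigenvalues of $\Phi$ on $M^a(X')$ have absolute value $q^{(n'+a)/2}$.

The weight filtration of $Y$ gives a $\Phi$-equivariant spectral sequence
\[
E_1^{a,b}=M^a(\gr^W_{n-b}Y)\ \Longrightarrow\ M^a(Y),
\]
whose $j$th differential has bidegree $(1,j)$. Comparing absolute values of eigenvalues, it degenerates at $E_2$, and $E_2^{a,b}$ is identified with $M^{a,b}(Y)$. This identification respects $L$ and $N$. It also respects the forms, by naturality of the pairing, since $S$ identifies the weight filtration with its dual.

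By (Z4) and the hypothesis on $M$, the space $E_1$ is a Lefschetz module. Let $Q$ be the form on it induced by $\gr S$. Then $L$ is self-adjoint and $N$ is skew-adjoint. If $w_L$ is the Weyl element for $L$, then on $E_1^{a,b}$ we have
\[
Q(x,wy)=Q_{S\circ w_N}(x,w_Ly).
\]
By (Z4) and Definition~\ref{aff pol}, this is a nonzero multiple of a positive definite form. So $Q$ is a polarization of $E_1$.

The differential on $E_1$ is induced by the connecting maps $\gr^W_jY\to\gr^W_{j-1}Y[1]$. These commute with $L$ and $N$, and $S$ exchanges them with their duals up to sign. Proposition~\ref{harmonic} now gives the result.
\end{proof}

\subsection{The decomposition by Arthur parameters}

For $X\in\bH$, the \emph{partial Frobenius} of $Z_V$ is the automorphism
\[
\sigma_V=M(\beta_{V,X})\circ r_{X,Z_V}
\]
of $M(X*Z_V)$. We write $\xi_V$ and $N_V$ for the operators on this space induced by $\xi_{Z_V}$ and by monodromy.

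\begin{thm}\label{aff thm}
Let $M$ be a polarized Frobenius trace on $\bH$, and let $X$ be pure. There are representations $U_\psi(X)$ of $S_\psi\times\SL_2$, indexed by conjugacy classes of unipotent Arthur parameters, and isomorphisms
\[
M(X*Z_{V_1}*\cdots*Z_{V_r})\simeq\bigoplus_\psi\big(V_1\otimes\cdots\otimes V_r\otimes U_\psi(X)\big)^{S_\psi},
\]
natural in the $V_i$. Under them, $\sigma_{V_i}$, $\xi_{V_i}$ and $N_{V_i}$ act on $V_i$ by $\sigma_\psi(1)$, $\xi_\psi$ and $N_\psi$, and the bigrading is that of $\bM_{\psi,U_\psi(X)}$. For $X=\one$, the group $\SL_2$ acts trivially on $U_\psi(\one)$.
\end{thm}

\begin{proof}
We extend $V\mapsto M(X*Z_V)$ linearly to a functor on $\Rep(G)$, and check that it is a module on $\Sigma_\Z/G$. Replacing $X$ by $X*Z_{V'}$ in the definitions above makes $\sigma$, $\xi$ and $N$ into leg operators.

The map $\beta_{V,X}$ commutes with $\xi$ on $X*Z_V$, because $\xi$ is natural. It commutes with $\xi_X$, because $\beta$ is natural in $X$. By \eqref{derivation} it therefore commutes with $\xi_{Z_V}$. It commutes with $N_V$ by (Z2). So $\xi$ and $N$ act on each leg through endomorphisms of the corresponding factor $Z_{V_i}$. It follows that they are additive, and that they commute across legs with any operator natural in $X$, in particular with $\sigma$, $\xi$ and $N$. On a single leg, $\xi$ and $N$ commute by naturality of $\xi$, and the rule for Tate twists gives
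\[
\sigma_V\xi_V=q\,\xi_V\sigma_V,\qquad \sigma_VN_V=q^{-1}N_V\sigma_V .
\]

Next, $\sigma$ is multiplicative. Let $c$ be the map induced by exchanging $Z_V$ and $Z_W$. By (Z1), the actions on the two legs of $M(X*Z_V*Z_W)$ are
\[
\sigma_W=c\circ M(\beta_{W,X}*\id)\circ r_{X*Z_V,Z_W},\qquad
\sigma_V=M(\beta_{V,X}*\id)\circ r_{X*Z_W,Z_V}\circ c .
\]
Using the naturality of $r$ and then \eqref{cocycle},
\[
\sigma_V\sigma_W=M(\beta_{V,X}*\id)\,M(\id*\,\beta_{W,X})\,r_{Z_W*X,Z_V}\,r_{X*Z_V,Z_W}=\sigma_{V\otimes W}.
\]
By Section~\ref{legs} we obtain an equivariant $\cO(\Sigma_\Z)$-module $\bM$. We bigrade it as in Proposition~\ref{nearby}. The operator $\sigma$ commutes with $\Phi$, so by \eqref{Phi} the three leg operators have the required bidegrees.

Let $L_0$ be induced by $\xi_X+\lambda_X$. It commutes with the leg operators, by their naturality in $X$. Naturality of $\beta$ for the morphism $\lambda$ gives $\lambda_{X*Z_V}=\lambda_X*\id$. Together with \eqref{derivation}, this shows that the Lefschetz operator on $M(X*Z_{V_1}*\cdots*Z_{V_r})$ is $L_0+\sum\xi_i$.

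By Proposition~\ref{nearby}, this space is polarized by $Q_S$. The maps $M(\beta)$ are isometries by (Z3). Rotation of a factor $Z_{V_i}$ is an isometry, because rotations preserve the duality and the isomorphism $Z_{V_i}\to\bD Z_{V_i}$ involves no twist. So every $\sigma_i$ preserves $Q_S$. Thus $(\bM,L_0)$ is polarizable, and Theorem~\ref{main} gives the decomposition.

If $X=\one$, then $\sigma_V=\Phi$ on $M(Z_V)$. The operator $L_0$ commutes with $\sigma_V$, while $\Phi L_0=qL_0\Phi$. Hence $L_0=0$, which is the last assertion.
\end{proof}

\begin{rmk}
Taking every $V_i$ trivial, we see that $\cO(G)^G$, acting through functions of $\sigma$, is semisimple on $M(X)$ for each pure $X$. Its eigenvalues are classes $\sigma_\psi(1)$. Their hyperbolic parts lie in finitely many conjugacy classes, so no real deformation of the parameter is compatible with a polarization at Iwahori level either.
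\end{rmk}

\end{document}
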